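\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\DV}{DV}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}
\newcommand{\MK}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Uniqueness in the Isodiametric Problem with Lattice-Point Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among the centrally symmetric convex bodies in $\R^d$ of volume $V$ whose
interior avoids the non-zero points of a lattice $L$, the least diameter is
attained by the intersection of a ball with the Dirichlet-Voronoi cell of $2L$.
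Hern\'andez Cifre, Sch\"urmann and Vallentin conjectured that no other body
attains it. We settle this conjecture in every dimension. For volumes below
Minkowski's bound $2^d\det L$ it is true if $d\le5$ and false if $d\ge6$. At
Minkowski's bound it fails for almost every lattice once $d\ge3$, and we
determine the three-dimensional lattices for which it holds. We also show that
every extremal body is the intersection of a ball with a parallelohedron which
coincides with the Dirichlet-Voronoi cell outside that ball.
\end{abstract}

\section{Introduction}

We work in $\R^d$, $d\ge2$, with inner product $\langle\cdot,\cdot\rangle$ and
norm $\|\cdot\|$. The closed ball of radius $r$ about the origin is $B_d(r)$.
The \emph{Dirichlet-Voronoi cell} of a full rank lattice $L$ is
\[
\DV(L)=\{x\in\R^d:\|x\|\le\|x-v\|\text{ for all }v\in L\}.
\]
Let $\MK_L$ consist of the convex bodies $K=-K$ with $L\cap\inter K=\{0\}$. By
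Minkowski's theorem their volume is at most $2^d\det L$. Given
$V\in(0,2^d\det L]$, a body is \emph{extremal} if it has the least diameter
among the members of $\MK_L$ of volume $V$. Let $r_L(V)$ be the smallest radius
for which
\[
K_L(V)=B_d\bigl(r_L(V)\bigr)\cap\DV(2L)
\]
has volume $V$. Hern\'andez Cifre, Sch\"urmann and Vallentin
\cite[Th.~2.1]{HSV} proved that $K_L(V)$ is extremal, and proposed the following
description of the equality case.

\begin{conjecture}[{\cite[Conj.~2.2]{HSV}}]\label{conj}
There is no extremal body other than $K_L(V)$, whatever the lattice $L$ and the
volume $V\in(0,2^d\det L]$.
\end{conjecture}

The planar case is due to Hern\'andez Cifre and Scott (see \cite[\S1]{HSV}). In
\cite[Cor.~4.3]{HSV} uniqueness is proved when no facet of $\DV(2L)$ is
contained in the ball. In \cite[Th.~2.3]{HSV} it is stated for all $V$ when
$d\le3$, and for $\Z^d$, the root lattices, their reciprocals and the Leech
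lattice. That statement needs a correction at the single value $V=2^d\det L$, as
we explain below. We know of no later work on the conjecture.

In this paper we decide Conjecture~\ref{conj} in each dimension, both for
$V<2^d\det L$ (Theorem~\ref{t:main}) and for $V=2^d\det L$
(Theorem~\ref{t:max}). The main step is to extend an arbitrary extremal body to
a convex tile (Theorem~\ref{t:structure}). This brings in Voronoi's conjecture
on parallelohedra, which Garber \cite{Garber} proved for $d=5$.

\section{Main Results}

\begin{theorem}\label{t:main}
\leavevmode
\begin{enumerate}
\item[i)] If $d\le5$, then $K_L(V)$ is the only extremal body for every lattice
$L\subset\R^d$ and every $V<2^d\det L$.
\item[ii)] If $d\ge6$, there are a lattice $L\subset\R^d$ and a number
$V_0<2^d\det L$ such that every $V\in[V_0,2^d\det L]$ admits an extremal body
different from $K_L(V)$.
\end{enumerate}
\end{theorem}

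At the largest volume uniqueness is lost earlier. Recall from \cite{CS92} that
every lattice in $\R^3$ is generated by vectors $v_0,\dots,v_3$ with sum zero
whose \emph{Selling parameters} $p_{ij}=-\langle v_i,v_j\rangle$, $i\ne j$, are
non-negative. We put
\[
\pi_1=p_{01}p_{23},\qquad \pi_2=p_{02}p_{13},\qquad \pi_3=p_{03}p_{12}.
\]
``Almost every lattice'' refers to Lebesgue measure on Gram matrices.

\begin{theorem}\label{t:max}
Let $V=2^d\det L$, so that $K_L(V)=\DV(2L)$.
\begin{enumerate}
\item[i)] If $d\ge3$, there is another extremal body for $L=\Z^d$ and for almost
every lattice $L$.
\item[ii)] If $d=3$, then $\DV(2L)$ is the only extremal body if and only if all
six Selling parameters are positive and the maximum of $\pi_1,\pi_2,\pi_3$ is
attained at least twice.
\end{enumerate}
\end{theorem}

The case $L=\Z^3$ can be seen at once. Write $x_0=-x_1-x_2-x_3$ and consider the
rhombic dodecahedron
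\begin{equation}\label{e:rhombic}
K=\{(x_1,x_2,x_3):|x_i-x_j|\le2\text{ for }0\le i<j\le3\}.
\end{equation}
It is the Dirichlet-Voronoi cell of $2\Z^3$ for the form $x_0^2+\dots+x_3^2$, so
it belongs to $\MK_L$ and has volume $8$. At its vertices, $(x_0,\dots,x_3)$ is
a permutation of $(1,1,-1,-1)$ or of $\pm\frac12(3,-1,-1,-1)$. Hence $K$ has
diameter $2\sqrt3$, like the cube $[-1,1]^3$. So Theorem~2.3 and Corollary~4.4
of \cite{HSV} do not hold at $V=2^d\det L$. The proof of that corollary uses
that an extremal body of maximal volume stays extremal when it is intersected
with a slightly smaller ball, and this is false for \eqref{e:rhombic}.

Our third result describes all extremal bodies. From now on we abbreviate
\[
\Lambda=2L,\qquad P_0=\DV(\Lambda),\qquad r=r_L(V),\qquad B=B_d(r).
\]
The circumradius of $P_0$, which is the covering radius of $\Lambda$, is denoted
by $\mu$. Thus $r\le\mu$, with equality exactly when $V=2^d\det L$. A
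\emph{$\Lambda$-tile} is a convex body $P=-P$ whose translates by $\Lambda$ tile
$\R^d$, not necessarily face-to-face.

\begin{theorem}\label{t:structure}
Let $d\ge3$. The extremal bodies for $L$ and $V$ are exactly the sets $P\cap B$,
where $P$ is a $\Lambda$-tile with $P\setminus B=P_0\setminus B$.
\end{theorem}

We prove Theorem~\ref{t:structure} in Section~\ref{s:structure}, the two parts
of Theorem~\ref{t:main} in Sections~\ref{s:low} and~\ref{s:high}, and
Theorem~\ref{t:max} in Section~\ref{s:max}.

\section{Proof of Theorem~\ref{t:structure}}\label{s:structure}

We start from the argument of \cite[\S3 and Lemma~4.1]{HSV}. A convex body
$K=-K$ lies in $\MK_L$ if and only if $K+\Lambda$ is a packing, and then the
projection to the torus $\R^d/\Lambda$ preserves its volume. The sets $B$ and
$B\cap P_0$ have the same projection, of volume $V$. Therefore
\begin{equation}\label{e:bound}
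K\in\MK_L,\ K\subseteq B\quad\Longrightarrow\quad\vol K\le V,
\end{equation}
and the extremal bodies are the cases of equality. The projection of $K$ is
closed and that of $B$ is the closure of its interior. So an extremal body $K$
satisfies
\begin{equation}\label{e:cover}
K+\Lambda=B+\Lambda=\R^d\setminus\bigl((P_0\setminus B)+\Lambda\bigr).
\end{equation}

One direction of the theorem holds under a weaker hypothesis.

\begin{lemma}\label{l:easy}
If $P$ is a $\Lambda$-tile and $P\setminus B\subseteq P_0$, then $P\cap B$ is
extremal.
\end{lemma}

\begin{proof}
We have $P\cap B\in\MK_L$ and
$\vol(P\cap B)\ge\det\Lambda-\vol(P_0\setminus B)=V$. Now apply
\eqref{e:bound}.
\end{proof}

For the other direction we glue $P_0\setminus B$ to $K$. Convexity of the result
will follow from a variant of the Tietze-Nakajima theorem \cite{Tietze}, proved
by the usual argument.

\begin{lemma}\label{l:tietze}
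Let $d\ge3$ and let $P$ be the closure of a connected open set $U\subset\R^d$.
If $P$ is locally convex at all of its points outside a finite set $Z$, then $P$
is convex.
\end{lemma}

\begin{proof}
Join two points of $U$ by a polygonal path $\gamma:[0,1]\to U$ with vertices
$a_0,\dots,a_n$. Since $d\ge3$, after an arbitrarily small perturbation of the
vertices none of the sets $\conv\{a_0,a_i,a_{i+1}\}$ meets $Z$. The set of $t$
with $[a_0,\gamma(t)]\subset\inter P$ is open in $[0,1]$ and contains $0$.

This set is also closed. Indeed, a limit segment lies in $P\setminus Z$ and has
both ends in $U$. If it met $\partial P$, its first boundary point would lie
strictly between nearby points of $\inter P$ and of $P$, against local
convexity. Hence $[a_0,a_n]\subset P$. This holds for a dense set of pairs in
the closed set $P$, so $P$ is convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
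Let $K$ be extremal. For each $v\in\Lambda$ with $0<\|v\|\le2r$ choose a closed
halfspace $G_v^-\supseteq K$ whose boundary $G_v$ contains $v/2$, in such a way
that $G_{-v}^-=-G_v^-$. Let $Q$ be the intersection of these halfspaces. The
body $Q\cap B$ lies in $\MK_L$ and contains $K$, so $K=Q\cap B$ by
\eqref{e:bound}. Since $K+v=v-K$ lies on the other side of $G_v$, we have
$K\cap(K+v)\subseteq G_v$.

Consider the finite arrangement formed by the $G_v$ and the facet hyperplanes of
$P_0$. Each of its open chambers is contained in $Q$ or disjoint from $Q$, and
likewise for $P_0$. We claim that
\begin{equation}\label{e:chamber}
C\subseteq Q\iff C\subseteq P_0
\qquad\text{for every chamber $C$ meeting $\partial B$.}
\end{equation}
Take $x\in C\cap\partial B$. If $C\subseteq P_0$, then $\|x-v\|>r$ for all
non-zero $v\in\Lambda$, so $x\in K\subseteq Q$ by \eqref{e:cover}. Conversely,
let $C\subseteq Q$, so that $x\in K$, and suppose $x\notin P_0$. Then $x$ is an
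interior point of $B+\Lambda=K+\Lambda$. As $x$ is a limit of points outside
$K$, it lies in $K+v$ for some non-zero $v\in\Lambda$. Then $\|v\|\le2r$ and
$x\in G_v$, which is impossible for a point of a chamber. This proves
\eqref{e:chamber}.

Call a chamber \emph{good} if it meets $K\cup(P_0\setminus B)$. A good chamber
is contained in that set: this is clear if it misses $\partial B$, and follows
from \eqref{e:chamber} otherwise. Let $P=-P$ be the closure of the union of the
good chambers. Then
\begin{equation}\label{e:glue}
P\cap\inter B=K\cap\inter B,\qquad P\setminus B=P_0\setminus B.
\end{equation}

We check the hypotheses of Lemma~\ref{l:tietze}. A good chamber which meets $B$
meets $\inter K$. In any other good chamber choose $x$ such that $y=rx/\|x\|$
lies on no hyperplane of the arrangement. The segment $[x,y)$ lies in
$(\inter P_0)\setminus B\subseteq\inter P$, and the chamber of $y$ is good and
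meets $B$. So all good chambers lie in the same component of $\inter P$, and $P$
is the closure of this component.

By \eqref{e:glue}, the set $Z$ of points where $P$ is not locally convex is
contained in $\partial B$. Since $P$ is a union of closed chambers, it looks the
same, up to translation, near any two points of one relatively open face of the
arrangement. Thus $Z$ is a union of such faces. A sphere contains no segment, so
$Z$ is finite.

Hence $P$ is convex, and \eqref{e:glue} gives $P\cap B=K$. Finally,
$P+\Lambda=\R^d$ by \eqref{e:cover}, and
$\vol P=V+\vol(P_0\setminus B)=\det\Lambda$. So $P$ is a $\Lambda$-tile. The
converse is contained in Lemma~\ref{l:easy}.
\end{proof}

\section{Equality Cases up to Dimension Five}\label{s:low}

For a symmetric matrix $A$ we write $A[x]=\langle Ax,x\rangle$. If $A$ is
positive definite and $\Gamma$ is a lattice, then
\[
\DV_A(\Gamma)=\{x:A[x]\le A[x-v]\text{ for all }v\in\Gamma\}
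\]
is a $\Gamma$-tile. Each of its facets has a center of symmetry $v/2$ and normal
vector $Av$, for some $v\in\Gamma$. These \emph{facet vectors} generate
$\Gamma$. For a facet vector $v$ of $P_0$, let $H_v$ be the hyperplane of the
facet.

A vertex $c$ of the tiling $P_0+\Lambda$ is a \emph{hole}. It is \emph{deep} if
its distance to $\Lambda$ is $\mu$. The convex hull $D(c)$ of the lattice points
nearest to $c$ is a \emph{Delaunay cell}. The edge vectors of $D(c)$ are the
facet vectors of the facets of the tiling through $c$. The \emph{relative
volume} of a lattice simplex is the index of the sublattice generated by its
edge vectors. We use the following known results.

\begin{enumerate}
\item[(A)] For $d\le5$, every convex body $P=-P$ which tiles $\R^d$ by
translations equals $\DV_A(\Gamma)$ for some $A$ and $\Gamma$. This is Voronoi's
conjecture, proved by Delone \cite{Delone} for $d\le4$ and by Garber
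\cite{Garber} for $d=5$. By Venkov \cite{Venkov} and McMullen \cite{McMullen}
the given tiling need not be face-to-face.
\item[(B)] The Delaunay subdivision of a lattice is refined by the Delaunay
triangulation of the same lattice for a suitable nearby quadratic form
\cite{Voronoi}.
\item[(C)] A Delaunay cell which is a simplex has relative volume $1$ if $d\le4$
\cite{Voronoi}, and at most $2$ if $d=5$ \cite{Baranovskii}; see also
\cite{SSV}.
\end{enumerate}

When (A) is applied to a $\Lambda$-tile, $\Gamma$ may differ from $\Lambda$. The
next two lemmas compare these lattices. Let $P\subseteq B_d(\mu)$ be a
$\Lambda$-tile. We call a facet vector $v$ of $P_0$ \emph{shared} if $P\cap H_v$
is a facet of $P$ and contains two points $x$ and $v-x$ of norm $\mu$.

\begin{lemma}\label{l:shared}
Let $P=\DV_A(\Gamma)\subseteq B_d(\mu)$ be a $\Lambda$-tile. Every shared vector
lies in $\Gamma$ and is an eigenvector of $A$. If the shared vectors generate
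$\Lambda$, then $P=P_0$.
\end{lemma}

\begin{proof}
Let $v$ be shared. The facet $P\cap H_v$ lies in the $(d-1)$-dimensional ball
$B_d(\mu)\cap H_v$, whose center is $v/2$, and it contains a diameter of this
ball. So this ball is its circumball, and its center of symmetry is $v/2$. Hence
$v$ is the corresponding facet vector of $\DV_A(\Gamma)$. In particular
$v\in\Gamma$, and the normal $Av$ is parallel to $v$.

If the shared vectors generate $\Lambda$, then $\Lambda\subseteq\Gamma$, and
equality holds because $\det\Lambda=\vol P=\det\Gamma$. Moreover, $\Lambda$ is
the direct sum of its intersections with the eigenspaces of $A$. This sum is
orthogonal for both $A[x]$ and $\|x\|^2$, and the two forms are proportional on
each summand. So they define the same cell.
\end{proof}

\begin{lemma}\label{l:index}
Let $d\le5$, let $D$ be a Delaunay cell of a lattice $\Gamma$ having $0$ as a
vertex, and let $N$ be the lattice generated by the vertices of $D$. If
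$N\ne\Gamma$, then $d=5$, $D$ is a simplex, and $\Gamma=N+\frac12\Z s$, where
$s$ is the sum of the vertices of $D$.
\end{lemma}

\begin{proof}
Triangulate $D$ by (B). The edge vectors of each simplex lie in $N$. By (C) we
have $d=5$, they generate $N$, and $N$ has index $2$. Let $w_0,\dots,w_5$ be the
vertices of one simplex. The coset $\Gamma\setminus N$ contains a vector
$\frac12\sum_{i\in I}(w_i-w_0)$ with $\emptyset\ne I\subseteq\{1,\dots,5\}$. A
proper face of the simplex is a Delaunay cell of the lattice in its affine hull,
so it has relative volume $1$ by (C). Hence $I=\{1,\dots,5\}$. Adding $3w_0$, we
get
\[
\tfrac12(w_0+\dots+w_5)\in\Gamma\setminus N.
\]
If $D$ were not a simplex, two simplices of the triangulation would have a
common facet. Subtracting their half sums, we would find vertices $w\ne w'$ of
$D$ with $(w-w')/2\in\Gamma$. Then $(w+w')/2$ would be a lattice point inside
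the circumsphere of $D$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}~i)]
Here $r<\mu$. For $d=2$ all vertices of $P_0$ have norm $\mu$, and
\cite[Cor.~4.3]{HSV} applies. Let $3\le d\le5$ and let $K$ be extremal. Write
$K=P\cap B$ as in Theorem~\ref{t:structure}, so that $P\subseteq B_d(\mu)$. By
(A), $P=\DV_A(\Gamma)$. We show that $P=P_0$.

Choose a vertex $c$ of $P_0$ of norm $\mu$, put $D=D(c)$, and let $N$ be the
lattice generated by the vertices of $D$, or equivalently by its edge vectors.
For an edge vector $v$, the facet $P_0\cap H_v$ contains points $x$ and $v-x$ of
norm $\mu$. Its relative interior therefore meets the open set
$\R^d\setminus B$, on which $P$ and $P_0$ coincide. Thus $v$ is shared. If
$N=\Lambda$, we are done by Lemma~\ref{l:shared}.

Otherwise $D$ is a simplex by Lemma~\ref{l:index}. All its edge vectors are
eigenvectors of $A$, and the three edges of a triangle must have the same
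eigenvalue. So $A$ is scalar and $P=\DV(\Gamma)$. We have $N\subseteq\Gamma$,
and $N\ne\Gamma$ because $\det\Gamma=\det\Lambda$. For each vertex $w$ of $D$,
the tiles $P+w$ and $P_0+w$ coincide near $c$, since $\|c-w\|=\mu>r$. So these
tiles of $P+\Gamma$ contain $c$ and cover a neighborhood of it. This means that
$D$ is also a Delaunay cell of $\Gamma$. Applying Lemma~\ref{l:index} to both
lattices gives $\Gamma=N+\frac12\Z s=\Lambda$.
\end{proof}

\section{Counterexamples from Dimension Six}\label{s:high}

Delaunay cells which do not generate their lattice are well known
\cite{Baranovskii,DR,SSV}. We need a five-dimensional lattice in which the cells
of \emph{all deep holes} generate the same proper sublattice. We obtain it by
changing the metric of Coxeter's lattice $\mathsf A_5^2$ \cite{Coxeter}. The
extremal body will come from a prism over its Dirichlet-Voronoi cell.

Choose $f_1,\dots,f_6\in\R^5$ such that
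\begin{equation}\label{e:form}
\Bigl\|\sum_{i=1}^6n_if_i\Bigr\|^2
=6\sum_{i=1}^6n_i^2-\Bigl(\sum_{i=1}^6n_i\Bigr)^2+\sum_{i=1}^3(n_i-n_{i+3})^2 .
\end{equation}
This is possible because the right hand side is positive semidefinite with
kernel $\R(1,\dots,1)$. We have $\sum f_i=0$ and $\|f_i\|^2=6$. For $i\ne j$,
the product $\langle f_i,f_j\rangle$ is $-2$ if $|i-j|=3$ and $-1$ otherwise.
Put
\[
M=\Bigl\{\sum n_if_i: n\in\Z^6,\ \sum n_i\equiv0\pmod3\Bigr\},
\]
and call a point of $M$ \emph{even} or \emph{odd} according to the parity of
$\sum n_i$. We write $f_I=\sum_{i\in I}f_i$.

\begin{lemma}\label{l:cells}
The space $\R^5$ is covered by polytopes $c\pm\conv X$ with vertices in $M$,
where $X$ is one of the following sets:
\begin{enumerate}
\item[a)] $\{f_1,\dots,f_6\}$;
\item[b)] $\{\pm(f_i+\frac12f_j):i\ne j\}$, for a fixed $j$;
\item[c)] $\{f_i-\frac12f_I:i\in I\}\cup\{f_j-\frac12f_J:j\in J\}$, for a
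partition of $\{1,\dots,6\}$ into triples $I$ and $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement does not involve the metric. For this proof only, we use the
metric with $\langle f_i,f_j\rangle=\delta_{ij}-\frac16$, and we show that the
Delaunay cells of $M$ have the stated form.

The even points now form the root lattice $\mathsf A_5$. Its affine Weyl group
$W$ is generated by the even translations and the permutations of the $f_i$. Put
$\omega_k=f_1+\dots+f_k$, with $\omega_0=0$ and indices modulo $6$. The simplex
$\Delta=\conv\{\omega_0,\dots,\omega_5\}$ is a fundamental domain of $W$, and
the reflections $s_k$ in the facets opposite to $\omega_k$ form a hexagonal
Coxeter diagram (see \cite[Chap.~21]{CS88}). For $x\in\Delta$, the points of
$W\omega_k$ nearest to $x$ form the orbit of $\omega_k$ under the stabilizer of
$x$, which is generated by those $s_i$ that fix $x$. The even points are
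$W\omega_0$ and the odd points are $W\omega_3$.

The affine function $g(x)=\|x-\omega_0\|^2-\|x-\omega_3\|^2$ takes the values
\[
-\tfrac32,\ -\tfrac12,\ \tfrac12,\ \tfrac32,\ \tfrac12,\ -\tfrac12
\qquad\text{at }\omega_0,\dots,\omega_5 .
\]
The symmetries $\omega_k\mapsto\omega_{-k}$ and $\omega_k\mapsto\omega_{k+3}$ of
$\Delta$ are composed of permutations of the $f_i$, the map $x\mapsto-x$ and
translations by $M$. Like $W$, they preserve $M$ and our list. So it suffices to
consider holes $c\in\Delta$ with $g(c)\le0$.

Such a hole is a vertex of $\DV(M)\cap\Delta=\Delta\cap\{g\le0\}$. Up to
symmetry it is therefore $\omega_1$, or the zero of $g$ on one of the edges
$[\omega_0,\omega_2]$, $[\omega_0,\omega_3]$, $[\omega_1,\omega_2]$,
$[\omega_1,\omega_4]$. The zeros on the first two edges have only $1+4$ and
$1+1$ nearest lattice points, so they are not holes. In the remaining cases the
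nearest points are
\[
\begin{array}{c|l|l}
c&\text{even}&\text{odd}\\ \hline
\omega_1& f_1-f_i\quad(\text{all }i)&\text{none}\\
\frac12(\omega_1+\omega_2)& f_1-f_i\quad(i\ne2)&\omega_2+f_i\quad(i\ne2)\\
\frac12(\omega_1+\omega_4)& f_1-f_i\quad(i=1,5,6)&\omega_4-f_j\quad(j=2,3,4)
\end{array}
\]
These are sets $c-X$ of the types a), b) and c), respectively.
\end{proof}

We return to the metric \eqref{e:form}.

\begin{lemma}\label{l:deep}
The cell $\DV(M)$ has circumradius $\sqrt6$. If $x\in\DV(M)$ and
$\|x\|^2\ge6-\frac1{36}$, then $\|x-v\|^2>7$ for every odd $v\in M$.
\end{lemma}

\begin{proof}
For $n\in\Z^6$, formula \eqref{e:form} gives
\begin{equation}\label{e:cosets}
\Bigl\|\sum n_if_i\Bigr\|^2\ge
\begin{cases}6&\text{if }\sum n_i\equiv1\pmod6,\\
8&\text{if }\sum n_i\equiv4\pmod6.\end{cases}
\end{equation}
To see this, add a multiple of $(1,\dots,1)$ to make $\sum n_i$ equal to $1$ or
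$-2$. In the first case $\sum n_i^2\ge1$ and the last sum in \eqref{e:form} is
odd. In the second case $\sum n_i^2\ge2$. It follows that $f_1\in\DV(M)$, so the
circumradius is at least $\sqrt6$.

Let $x\in\DV(M)$ lie in a polytope $c\pm\conv X$ of Lemma~\ref{l:cells}. If
$x=\sum\lambda_iw_i$ is a convex combination of the vertices, then
\begin{equation}\label{e:variance}
\|x\|^2\le\sum\lambda_i\|x-w_i\|^2=\sum\lambda_i\|w_i-c\|^2-\|x-c\|^2 .
\end{equation}

In type c), each $\|w_i-c\|^2$ has the form $\frac14\|f_a-f_b-f_e\|^2$ with
three distinct indices. This is at most $\frac14(18+4+2-2)$, so
$\|x\|^2\le\frac{11}2$.

In type b), the five vectors $f_i+\frac12f_j$ can be ordered as $u_0,\dots,u_4$
so that their Gram matrix is
\[
\frac14\begin{pmatrix}
22&-4&-4&-4&-4\\ -4&26&-6&-2&-2\\ -4&-6&26&-2&-2\\
-4&-2&-2&26&-6\\ -4&-2&-2&-6&26
\end{pmatrix}.
\]
Write $x-c=\sum_{i=0}^4\alpha_iu_i$ with $\sum|\alpha_i|\le1$. The matrix stays
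diagonally dominant when $3$ is subtracted from its last four diagonal entries,
so $\|x-c\|^2\ge3\sum_{i=1}^4\alpha_i^2$. Represent $x$ by putting weight
$|\alpha_i|$ on the appropriate one of $c\pm u_i$ for $i\ge1$, and dividing the
remaining weight between $c+u_0$ and $c-u_0$. Then \eqref{e:variance} yields
\[
\|x\|^2\le\frac{11}2+\sum_{i=1}^4\bigl(|\alpha_i|-3\alpha_i^2\bigr)
\le\frac{11}2+\frac4{12}=6-\frac16 .
\]

In type a), we get $\|x\|^2\le6-\|x-c\|^2$. This proves the first assertion. If
$\|x\|^2\ge6-\frac1{36}$, we must be in type a), and $\|x-c\|\le\frac16$. The
six vertices of this simplex have the same parity. By \eqref{e:cosets}, every
$v\in M$ of the other parity satisfies
\[
\|x-v\|\ge\sqrt8-\tfrac16>\sqrt7 .
\]
This inequality fails for $v=0$, so the other parity is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}~ii)]
Let $d\ge6$ and define $\Lambda=2L$ and $P$ by
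\begin{align*}
\Lambda&=\{(v,t,z)\in M\times\Z\times2\Z^{d-6}:
 v\text{ and }t\text{ have the same parity}\},\\
P&=\DV(M)\times[-1,1]^{d-5}.
\end{align*}
For fixed $v$, the translates $P+(v,t,z)$ tile $(\DV(M)+v)\times\R^{d-5}$. So
$P$ is a $\Lambda$-tile. Its circumradius is $\sqrt{d+1}$ by
Lemma~\ref{l:deep}.

Put $r_0^2=d+1-\frac1{36}$, and let $y=(x,s,w)\in P$ have norm greater than
$r_0$. Then $\|x\|^2>6-\frac1{36}$. Consider any $(v,t,z)\in\Lambda$. We always
have $\|w-z\|\ge\|w\|$. If $v$ and $t$ are even, then $\|x-v\|\ge\|x\|$ and
$|s-t|\ge|s|$. If they are odd, then $\|x-v\|^2>7\ge\|x\|^2+s^2$. In both cases
$\|y-(v,t,z)\|\ge\|y\|$. Hence
\begin{equation}\label{e:outside}
P\setminus B_d(r_0)\subseteq P_0 .
\end{equation}
The left hand side is not empty, so $r_0<\mu$ and
$V_0=\vol\bigl(P_0\cap B_d(r_0)\bigr)$ is less than $2^d\det L$. By
Lemma~\ref{l:easy}, $P\cap B$ is extremal for every $V\in[V_0,2^d\det L]$.

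The facet vectors of $\DV(M)$ generate $M$, so one of them, say $v$, is odd. The
point $(v/2,1,0)\in P$ is closer to $(v,1,0)\in\Lambda$ than to the origin. It
is thus not in $P_0$, and by \eqref{e:outside} it lies in $B$. Therefore
$P\cap B\ne K_L(V)$.
\end{proof}

\section{Equality Cases at Minkowski's Bound}\label{s:max}

In this section $V=2^d\det L$, so the extremal bodies are the $\Lambda$-tiles
contained in $B_d(\mu)$. We first give a necessary condition, and then a way of
constructing such tiles.

\begin{lemma}\label{l:hole}
Let $K$ be extremal and let $c$ be a deep hole. The points $v\in\Lambda$ with
$c\in K+v$ are vertices of $D(c)$, and $c$ is an interior point of their convex
hull. In particular $c\in\inter D(c)$. If $c\in P_0$ and $D(c)$ is a simplex or
a cross-polytope centered at $c$, then $c\in K$.
\end{lemma}

\begin{proof}
These points $v$ satisfy $\|c-v\|\le\mu$, so they are vertices of $D(c)$. If $c$
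were not interior to their convex hull, there would be a vector $n\ne0$ with
$\langle n,c-v\rangle\ge0$ for all of them. For small $\varepsilon>0$, the point
$c+\varepsilon n$ would have distance greater than $\mu$ from each such $v$, and
so it would lie in no tile. In the last assertion, no proper subset of the
vertices has $c$ in the interior of its convex hull. Hence $v=0$ occurs.
\end{proof}

In the plane all holes are deep, and their cells are triangles or rectangles. So
the lemma gives $K\supseteq P_0$, which confirms uniqueness for $d=2$.

\begin{proposition}\label{p:deform}
Let $S$ be a symmetric matrix such that, for every deep hole $c$,
\begin{equation}\label{e:cond}
c\in\inter\conv\{v: v\text{ minimizes }S[v-c]\text{ among the vertices of }D(c)\}.
\end{equation}
Then $\DV_{I+\varepsilon S}(\Lambda)$ is extremal for all small $\varepsilon>0$.
It differs from $P_0$ if some facet vector of $P_0$ is not an eigenvector of
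$S$. This is the case whenever $S$ is not scalar and $\Lambda$ is not a
non-trivial orthogonal direct sum.
\end{proposition}

\begin{proof}
Put $A=I+\varepsilon S$. Suppose that along a sequence $\varepsilon\downarrow0$
there are points $x\in\DV_A(\Lambda)$ with $\|x\|>\mu$. These cells are
uniformly bounded, so we may assume that $x$ tends to a point $c$. Then
$c\in P_0$ and $\|c\|=\mu$. Write $x=c+h$, and let $v$ be one of the minimizers
in \eqref{e:cond}. Since $0$ is a vertex of $D(c)$, we have $A[c]\ge A[c-v]$.
Together with $A[c+h]\le A[c-v+h]$ this gives
\[
\langle Ah,c\rangle\le\langle Ah,c-v\rangle .
\]
By \eqref{e:cond} we can choose $v$ so that the right hand side is at most
$-\kappa\|Ah\|$, where $\kappa>0$ depends only on $c$ and $S$. As $A\to I$ and
$h\to0$, we eventually have $\langle h,c\rangle\le-\frac\kappa2\|h\|$ and
\[
\|x\|^2\le\mu^2-\kappa\|h\|+\|h\|^2\le\mu^2,
\]
a contradiction.

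If $\DV_A(\Lambda)=P_0$, then the facet with center $v/2$ has both $v$ and $Av$
as normals. So all facet vectors are eigenvectors of $S$, and $\Lambda$ is the
orthogonal sum of its intersections with the eigenspaces.
\end{proof}

We say that the holes $\pm c+\Lambda$ form a \emph{class}. It suffices to check
\eqref{e:cond} for one deep hole of each class. By Lemma~\ref{l:hole}, the
condition holds whenever $S[v-c]$ is constant on the vertices of $D(c)$.

\begin{proof}[Proof of Theorem~\ref{t:max}~i)]
For $\Z^d$, take the product of \eqref{e:rhombic} with $[-1,1]^{d-3}$.

For the second assertion, identify $\Lambda$ with $\Z^d$ carrying a positive
definite form $G$. The squared circumradius $R_T(G)$ of a $d$-dimensional
lattice simplex $T$ is a rational function of $G$. After discarding countably
many algebraic hypersurfaces, we may assume that all Delaunay cells of $G$ are
simplices \cite{Voronoi}, and that $R_T(G)=R_{T'}(G)$ only when the functions
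$R_T$ and $R_{T'}$ are identical.

We use the convexity of these functions (cf.\ \cite{DDRS}) in the following
form. Let $T$ have vertices $w_i$ and $G$-circumcenter $c=\sum\lambda_iw_i$,
where $\sum\lambda_i=1$. Let $c_t$ be its circumcenter for $G_t=G+tS$. For small
$|t|$,
\[
R_T(G_t)=\sum\lambda_iG_t[w_i-c]+G_t[c_t-c].
\]
The first term is affine in $t$. The second is non-negative and vanishes at
$t=0$. So $R_T(G_t)$ is affine near $t=0$ if and only if $c_t=c$ there, that is,
if and only if $S[w_i-c]$ does not depend on $i$.

Now let $T$ be the cell of a deep hole. The last condition consists of $d$
linear equations for $S$. Since $\binom{d+1}2-d\ge3$, there is a solution which
is not a multiple of $G$. The cell $T'$ of any other deep hole has $R_{T'}=R_T$,
so $S$ satisfies the same condition for $T'$. Finally, $\Lambda$ is not an
orthogonal sum, because a simplex is not a product.
Proposition~\ref{p:deform} applies.
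\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:max}~ii)]
The condition is invariant under scaling, so let $v_i$ and $p_{ij}$ refer to
$\Lambda$. We recall the description of $P_0$ from \cite{CS92}. Define $z_{ij}$
by $\langle z_{ij},v_m\rangle=p_{ij}(\delta_{im}-\delta_{jm})$. The vertices of
$P_0$ are the points
\[
x_{ijkl}=\tfrac12(z_{ij}+z_{ik}+z_{il}+z_{jk}+z_{jl}+z_{kl}),
\qquad\{i,j,k,l\}=\{0,1,2,3\}.
\]
Cyclic shifts and reversal of the indices preserve the class of a vertex. So
there are at most three classes, the $k$-th being that of $x_{0jkl}$. Their
norms $\rho_k$ were computed by Barnes \cite{Barnes}, and satisfy
\begin{equation}\label{e:barnes}
\rho_j^2-\rho_k^2=\frac{\pi_l(\pi_j-\pi_k)}{(\det\Lambda)^2},
\qquad\{j,k,l\}=\{1,2,3\}.
\end{equation}
(For instance, the parallelogram with vertices $x_{0123}$, $x_{1023}$,
$x_{1032}$, $x_{0132}$ gives $\rho_2^2-\rho_3^2=\langle z_{01},z_{23}\rangle$,
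and this is evaluated by inverting the Gram matrix of $v_1,v_2,v_3$.) We go
through the five combinatorial types.

\emph{Truncated octahedron.} This is the case where all $p_{ij}$ are positive.
The three classes are distinct and all Delaunay cells are tetrahedra. By
\eqref{e:barnes}, the $k$-th class is deep exactly when $\pi_k$ is maximal. If
only one class is deep, constancy of $S[v-c]$ on its tetrahedron imposes three
linear conditions on the six entries of $S$. There is a non-scalar solution, and
Proposition~\ref{p:deform} gives a second extremal body.

Suppose that at least two classes are deep, and let $K$ be extremal. Each
hexagon $P_0\cap H_{v_i}$ has one pair of opposite vertices in each class. By
Lemma~\ref{l:hole}, $K$ contains two main diagonals of this hexagon, with ends
of norm $\mu$. They cross at $v_i/2\in L\setminus\{0\}$, which must be a
boundary point of $K$. A supporting plane at this point contains both diagonals,
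so it is $H_{v_i}$. Thus $v_0,\dots,v_3$ are shared, and $K=P_0$ by (A) and
Lemma~\ref{l:shared}.

In the remaining cases we exhibit a matrix $S$ for
Proposition~\ref{p:deform}.

\emph{The two dodecahedra.} Up to relabeling, $p_{01}=0$ and $\pi_2,\pi_3>0$.
Then $x_{0123}=x_{1023}$, and $\rho_1<\rho_2=\rho_3$ by \eqref{e:barnes}. So
there is one deep class. Its cell is a pyramid with five vertices if $p_{23}>0$,
and a centrally symmetric octahedron if $p_{23}=0$. Constancy of $S[v-c]$
imposes at most four linear conditions, so there is a non-scalar solution. The
lattice is not an orthogonal sum, since $P_0$ is not a prism.

\emph{Hexagonal prism.} There is one class of holes. The vectors $v-c$ are
$(a_i,\pm\eta)\in\R^2\times\R$, where $a_1,a_2,a_3$ have equal length, are
pairwise independent, and satisfy $\sum\beta_ia_i=0$ with all $\beta_i>0$. The
triangle inequality gives $|\beta_1-\beta_2|<\beta_3$. Choose a linear form
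$\ell$ on $\R^2$ with $\ell(a_1)>\ell(a_3)=0>\ell(a_2)$, and a quadratic form
$q$ with $q(a_i)=\eta|\ell(a_i)|$ for $i=1,2,3$. For
$S[(x,t)]=q(x)-t\ell(x)$ the minimizers are $(a_1,\eta)$, $(a_2,-\eta)$ and
$(a_3,\pm\eta)$. They span $\R^3$, and their sum with the positive weights
\[
\beta_1,\qquad\beta_2,\qquad\tfrac12\bigl(\beta_3\mp(\beta_1-\beta_2)\bigr)
\]
is zero. So \eqref{e:cond} holds. The vertical facet vector is not an
eigenvector of $S$.

\emph{Box.} The vectors $v-c$ are $(\pm\eta_1,\pm\eta_2,\pm\eta_3)$. For
$S[x]=(\sum x_i/\eta_i)^2$ the minimizers form an octahedron centered at $c$,
and no coordinate vector is an eigenvector.
\end{proof}

\section{Some Consequences and Remarks}

A tile which agrees with $P_0$ outside a ball also does so outside every larger
ball. Theorem~\ref{t:structure} therefore has the following consequence.

\begin{corollary}
If $K_L(V)$ is the only extremal body for some $V$, then the same is true for
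all smaller volumes.
\end{corollary}

Next we return to the prominent lattices of \cite[Th.~2.3]{HSV}. For their holes
and symmetries we refer to \cite[Chaps.~4, 10, 21, 23]{CS88}.

\begin{proposition}
Let $V=2^d\det L$. Among the irreducible root lattices, $\DV(2L)$ is the only
extremal body exactly for $\mathsf A_2$, $\mathsf D_4$ and $\mathsf E_8$. It is
also the only one for $\mathsf A_d^*$ and for the Leech lattice.
\end{proposition}

\begin{proof}
Let $K$ be extremal. For $\mathsf A_2$, $\mathsf A_d^*$ and $\mathsf D_4$ all
holes are deep, and their cells are simplices or cross-polytopes. So
$K\supseteq P_0$ by Lemma~\ref{l:hole}.

For $\mathsf E_8$, every facet $P_0\cap H_v$ contains a deep hole whose cell is
a cross-polytope. For the Leech lattice, every facet contains a deep hole of
type $\mathsf A_{24}$, as noted in \cite{HSV}, and its cell is a simplex. By
Lemma~\ref{l:hole}, $K$ contains the orbit of this hole under the stabilizer of
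$v$. The stabilizer is $W(\mathsf E_7)$, $\mathrm{Co}_2$ or $\mathrm{Co}_3$, and
it acts irreducibly on $v^\perp$. Hence $K$ contains a neighborhood of $v/2$ in
$H_v$. So $H_v$ supports $K$, and $K\subseteq P_0$. In all these cases $K=P_0$,
since the volumes agree.

For the other root lattices we give non-scalar forms satisfying \eqref{e:cond},
using the standard scale of the lattice.

For $\mathsf A_d$ with $d\ge3$, let $k=\lfloor(d+1)/2\rfloor$ and
$\theta=k/(d+1)$. The vectors $v-c$ are $y-\theta(1,\dots,1)$, where
$y\in\{0,1\}^{d+1}$ has sum $k$. On them the form
$\theta(x_1^2+x_2^2)+(1-2\theta)x_1x_2$ equals $\theta^2+(1-2\theta)y_1y_2$. If
$\theta=\frac12$, this is constant. Otherwise the convex hull of the minimizers
is the part $y_1+y_2\le1$ of the cell, which has $c$ in its interior.

For $\mathsf D_d$ with $d\ge5$, all coordinates of $v-c$ are $\pm\frac12$, and
we take $x_1^2$. For $\mathsf E_7$ we take $\langle a,x\rangle^2$, where $a$ is
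one of the $56$ vectors $v-c$. The minimizers are the $54$ vectors other than
$\pm a$. For $\mathsf E_6$ we take $\sum_{i=1}^3\langle a_i,x\rangle^2$, where
$a_1,a_2,a_3$ are three of the $27$ vectors $v-c$ with sum zero. The minimizers
are the other $24$. In the last two cases the minimizers span the space and have
sum zero.
\end{proof}

Our results do not list all lattices with a unique extremal body when
$V<2^d\det L$ and $d\ge6$, or when $V=2^d\det L$ and $d\ge4$. In the first range
we have a conditional statement, which indicates that examples like those of
Section~\ref{s:high} are rare.

\begin{proposition}
Assume that Voronoi's conjecture, that is, the conclusion of {\rm(A)}, holds in
dimension $d\ge3$. Then $K_L(V)$ is the only extremal body for all
$V<2^d\det L$ in each of the following cases:
\begin{enumerate}
\item[i)] the edge vectors of the cell of some deep hole generate $\Lambda$;
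\item[ii)] no two non-zero vectors of $L$ are orthogonal, as is true for almost
every lattice.
\end{enumerate}
\end{proposition}

\begin{proof}
Write an extremal body as $P\cap B$ with $P=\DV_A(\Gamma)$. As in the proof of
Theorem~\ref{t:main}~i), the edge vectors of the cell of any deep hole are
shared. So i) follows from Lemma~\ref{l:shared}.

In case ii) these vectors are pairwise non-orthogonal eigenvectors of $A$ which
span $\R^d$ and lie in $\Gamma\cap\Lambda$. Hence $A$ is scalar and
$\Gamma\subset\mathbb Q\Lambda$. Let $u$ be a facet vector of $P=\DV(\Gamma)$.
Some tile $P+w$ with $w\in\Lambda\setminus\{0\}$ meets the corresponding facet
in a $(d-1)$-dimensional set, and then $\langle w-u,u\rangle=0$. The hypothesis
forces $u=w$. Thus $\Gamma\subseteq\Lambda$. The determinants agree, so
$\Gamma=\Lambda$ and $P=P_0$.
\end{proof}

\end{document}
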